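\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3.5cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\hgt}{{\rm ht}}
\newcommand{\cov}{{\rm cov}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\numberwithin{equation}{section}

\title[The sharp lower bound in Littlewood's conjecture]{The sharp lower bound for the number of integers in Littlewood's conjecture on exact dimensional fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

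\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be any exact dimensional probability measure on $\R$ of positive dimension. We prove that, for every $\alpha$ and $\nu$-almost every $\beta$, at least $(2\varepsilon-o(1))(\log N)^2$ integers $n\leq N$ satisfy $n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon$. The constant is optimal and does not depend on the dimension. No invariance, self-similarity, doubling or Fourier decay is assumed. We also prove that the empirical measures of the corresponding diagonal orbits in $\SL(3,\R)/\SL(3,\Z)$ converge almost surely to the Haar measure if and only if $\alpha$ is not very well approximable. The proofs rest on a zero-one law for the local entropy rates of arbitrary, non-invariant distributions of long pieces of orbits.
\end{abstract}

\section{Introduction}

\subsection{Littlewood's conjecture and the main results}

Let $\langle x\rangle$ denote the distance from $x\in\R$ to $\Z$. This paper concerns the counting problem attached to the following conjecture.

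\begin{conj}[Littlewood]\label{LC}
All $\alpha,\beta\in\R$ satisfy $\liminf_{n\to\infty}n\langle n\alpha\rangle\langle n\beta\rangle=0$.
\end{conj}

Einsiedler, Katok and Lindenstrauss \cite{EKL06} proved that the exceptions form a set of Hausdorff dimension zero. One expects not only that solutions exist, but that there are as many as chance predicts. Put
$$
\cN_{\alpha,\beta}(N,\varepsilon)=\left|\left\{n\in\N\mid n\leq N,\ n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon\right\}\right|.
$$
Its mean value is
\begin{equation}\label{mean}
\int_{[0,1]^2}\cN_{\alpha,\beta}(N,\varepsilon)\,d\alpha d\beta
=\sum_{n\leq N}\frac{4\varepsilon}{n}\Big(1+\log\frac{n}{4\varepsilon}\Big)+O_\varepsilon(1)
=(2\varepsilon+o(1))(\log N)^2.
\end{equation}
Usuki \cite{Usu22} used measure rigidity to obtain a lower bound of order $\varepsilon\log N$ outside a set of dimension zero. He later improved it as follows.

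\begin{thm}[\cite{Usu24}]\label{usuki}
For $0<\gamma<1$, all pairs outside a set of Hausdorff dimension at most $15\sqrt\gamma$ satisfy, for every small $\varepsilon>0$,
$$
\liminf_{N\to\infty}\frac{(\log\log N)^2}{(\log N)^2}\,\cN_{\alpha,\beta}(N,\varepsilon)\geq\frac{\gamma}{72}.
$$
\end{thm}

The entropy method applies to arbitrary sets, but its constants tend to zero with the dimension. Other results use the structure of a particular measure. For Lebesgue measure on the plane, on lines and on curves, see \cite{BFG22,CT22,CY24,DJ26}. For measures with Fourier decay, see \cite{PVZZ22}. For the related equidistribution and counting theorems on self-similar measures, see \cite{SW19,BHZ24,AG26}.

We show that the full prediction (\ref{mean}) is a lower bound without any such structure. A Borel probability measure $\nu$ on $\R$ is {\it exact dimensional of dimension $d$} if
$$
\lim_{\rho\to0}\frac{\log\nu([\beta-\rho,\beta+\rho])}{\log\rho}=d\quad\text{for $\nu$-a.e. }\beta.
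$$

\begin{thm}\label{main}
Let $\nu$ be exact dimensional of positive dimension. Then, for every $\alpha\in\R$, $\nu$-a.e. $\beta$ satisfies
\begin{equation}\label{sharp}
\liminf_{N\to\infty}\frac{\cN_{\alpha,\beta}(N,\varepsilon)}{(\log N)^2}\geq2\varepsilon\quad\text{for all }\varepsilon>0.
\end{equation}
The same holds with $\alpha=\psi(\beta)$, for any bi-Lipschitz function $\psi$ on an interval of full $\nu$-measure.
\end{thm}

By (\ref{mean}) and Fatou's lemma, $2\varepsilon$ cannot be increased. The theorem covers all non-atomic self-similar measures (see \cite{FH09}) and all ergodic $\times b$-invariant measures of positive entropy. It also covers the natural measure on the numbers with partial quotients in $\{1,2\}$. For almost every such $\beta$, the pairs $(\sqrt2,\beta)$ and $(1/\beta,\beta)$ satisfy (\ref{sharp}), although their coordinates are badly approximable.

Much less regular measures are allowed. For example, choose the binary digits of $\beta$ at random at the positions in $\bigcup_k[k^2,k^2+k)$, and let every other digit be an arbitrary function of $\alpha$ and the preceding digits. This gives an exact dimensional measure of dimension $1/2$. Hence no strategy for the remaining digits can lower the count.

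In terms of sets, we have a dimension drop. Write $\dim_H$ and $\dim_P$ for Hausdorff and packing dimension.

\begin{thm}\label{drop}
For $d>0$ and $0<b<2\varepsilon$ there is $\kappa>0$ with the following property. For every $\alpha\in\R$ and every $F\subset\R$ with $\dim_PF\leq d+\kappa$,
$$
\dim_H\Big\{\beta\in F\ \Big|\ \liminf_{N\to\infty}\frac{\cN_{\alpha,\beta}(N,\varepsilon)}{(\log N)^2}\leq b\Big\}\leq d-\kappa.
$$
\end{thm}

We do not decide Conjecture \ref{LC}. Our results also do not contain Theorem \ref{usuki}, because a set of positive Hausdorff dimension need not carry an exact dimensional measure of positive dimension.

\subsection{The diagonal action and its empirical measures}

Let $G=\SL(3,\R)$ and $\Gamma=\SL(3,\Z)$. Let $X=G/\Gamma$ be the space of unimodular lattices in $\R^3$, with Haar probability measure $m_X$. As in \cite{Usu22}, put
$$
a_{s,t}=\diag(e^{-s-t},e^s,e^t),\qquad
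\tau_{\alpha,\beta}=\begin{pmatrix}1&0&0\\\alpha&1&0\\\beta&0&1\end{pmatrix},\qquad
\delta^T_{x}=\frac1{T^2}\int_{[0,T]^2}\delta_{a_{s,t}x}\,dsdt.
$$
A pair violates Conjecture \ref{LC} exactly when $\{a_{s,t}\tau_{\alpha,\beta}\Gamma\mid s,t\geq0\}$ is bounded \cite{EKL06}. The rigidity theorem of \cite{EKL06} gives a limit of the empirical measures $\delta^T_x$ a Haar component whose weight is proportional to its entropy. We prove that, in our situation, this component is everything.

Call $\alpha$ {\it very well approximable} if, for some $\theta>0$, there are infinitely many $q\in\N$ with $\langle q\alpha\rangle<q^{-1-\theta}$. This includes the rationals.

\begin{thm}\label{equi}
Let $\nu$ be exact dimensional of positive dimension. If $\alpha$ is not very well approximable, then $\delta^T_{\tau_{\alpha,\beta}\Gamma}\to m_X$ as $T\to\infty$ for $\nu$-a.e. $\beta$. If $\alpha$ is very well approximable, this convergence holds for no $\beta$.
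\end{thm}

The analogous statement for the geodesic flow is false, since $\nu$ can be carried by badly approximable numbers. Also, exact dimensionality cannot be replaced by positivity of the Hausdorff dimension. Indeed, by symmetry the convergence fails for all very well approximable $\beta$, and these form a set of Hausdorff dimension one.

\subsection{A finitary theorem and the method}

Throughout, $\|\cdot\|$ is the maximum norm on vectors and matrices. For $x\in X$, define $\hgt(x)\geq0$ so that $e^{-\hgt(x)}$ is the least norm of a nonzero vector in $x$ or in its dual lattice. The theorems above come from the following one.

\begin{thm}\label{finite}
Let $D\subset(0,1)^2$ be nonempty, open and convex. Let $d,\theta>0$, $K\geq1$ and $\varphi\in C_c(X)$. There are $\eta,T_0>0$ such that the following holds for all $T\geq T_0$ and $x_0\in X$. Let $\nu$ be a Borel probability measure on an interval, and let $\psi$ be a constant or $K$-bi-Lipschitz function on that interval. Put $x_\beta=\tau_{\psi(\beta),\beta}x_0$. Then the set of $\beta$ satisfying all of
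\begin{enumerate}
\item[(i)] $\left|\log\nu([\beta-e^{-r},\beta+e^{-r}])+dr\right|\leq\eta T$ for all integers $0\leq r\leq3T$,
\item[(ii)] $\hgt(a_{s,t}x_\beta)\leq\eta T$ for all $(s,t)\in TD$,
\item[(iii)] $\displaystyle\Big|\frac1{{\rm area}(TD)}\int_{TD}\varphi(a_{s,t}x_\beta)\,dsdt-\int\varphi\,dm_X\Big|\geq\theta$
\end{enumerate}
has $\nu$-measure at most $e^{-\eta T}$.
\end{thm}

Instead of passing to an invariant measure, we rescale the acting plane by $T$. To each region of the rescaled plane we attach the entropy, divided by $T$, of the corresponding piece of orbit. This set function is Lipschitz and submodular. At almost every point it has a derivative, consisting of one rate for each of the six roots.

The key fact is a zero-one law: {\it the six rates are all $0$ or all $1$} (Proposition \ref{zeroone}). Condition (i) excludes the first case at every point, however small $d$ is. The second case forces equidistribution.

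The use of two non-commuting root groups goes back to the high entropy method of Einsiedler and Katok \cite{EK03}. The combination of a closing lemma with a projection theorem appears in the work of Lindenstrauss and Mohammadi \cite{LM23} and of B\'enard and He \cite{BH24}. Our main external inputs are Bourgain's projection theorem \cite{Bou10}, in the form due to He \cite{He20}, and the uniqueness of the invariant mean on $X$ \cite{Bek98}. We do not use the theorem of \cite{EKL06}.

Section \ref{sec2} deduces Theorems \ref{main}, \ref{drop} and \ref{equi} from Theorem \ref{finite}, which is proved in Section \ref{sec3}.

\section{The empirical measures and the number of solutions}\label{sec2}

\subsection{The empirical measures of typical points}

Let $\Delta=\{(s,t)\mid s,t>0,\ s+t<1\}$. By Theorem \ref{finite}, a typical orbit either is nearly equidistributed over $T\Delta$ or makes a deep excursion into the cusp. The next two propositions produce solutions in these two cases. The third tells us when the second case does not occur.

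\begin{prop}\label{count}
For $0<b<2\varepsilon$ there are $\varphi\in C_c(X)$ and $C\geq1$ such that $\int\varphi\,dm_X>2b$ and, for all $\alpha,\beta\in\R$ and $T>0$,
$$
\cN_{\alpha,\beta}(Ce^T,\varepsilon)\geq\int_{T\Delta}\varphi(a_{s,t}\tau_{\alpha,\beta}\Gamma)\,dsdt.
$$
\end{prop}

\begin{prop}\label{cusp}
For $\varepsilon>0$ there is $c>0$ such that, if $\hgt(a_{s,t}\tau_{\alpha,\beta}\Gamma)\geq H\geq0$ for some $(s,t)\in T\Delta$, then $\cN_{\alpha,\beta}(e^T,\varepsilon)\geq ce^{H/2}-1$.
\end{prop}

\begin{prop}\label{nondiv}
Let $\nu$ be exact dimensional of dimension $d>0$, and suppose that $\alpha$ is not very well approximable. Then, for $\nu$-a.e. $\beta$,
$$
\max_{(s,t)\in[0,T]^2}\hgt(a_{s,t}\tau_{\alpha,\beta}\Gamma)=o(T).
$$
\end{prop}

We first derive the main results from these statements.

\begin{proof}[Proof of Theorems \ref{main} and \ref{drop}]
Fix $d>0$, $K\geq1$ and $0<b<2\varepsilon$. Take $\varphi$ and $C$ from Proposition \ref{count}, and choose $\theta>0$ with $\int\varphi\,dm_X-\theta>2b$. Let $\eta$ be given by Theorem \ref{finite} for $D=\Delta$, and put $\kappa=\min\{\eta,d\}/8$.

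Suppose that the lower and upper local dimensions of $\nu$ lie in $[d-2\kappa,d+2\kappa]$ almost everywhere. Then $\nu$-a.e. $\beta$ satisfies (i) for all large $T$. By the Borel--Cantelli lemma, for $\nu$-a.e. $\beta$ and every large integer $T$, either (ii) or (iii) fails. In both cases Propositions \ref{count} and \ref{cusp} give
$$
\cN_{\psi(\beta),\beta}(Ce^T,\varepsilon)\geq\frac{T^2}{2}\Big(\int\varphi\,dm_X-\theta\Big).
$$
Taking $T=\lfloor\log(N/C)\rfloor$, we obtain
\begin{equation}\label{aboveb}
\liminf_{N\to\infty}\frac{\cN_{\psi(\beta),\beta}(N,\varepsilon)}{(\log N)^2}>b\quad\text{for $\nu$-a.e. }\beta.
\end{equation}
If $\nu$ is exact dimensional of dimension $d$, this holds for all rational $b$ and $\varepsilon$ with $0<b<2\varepsilon$. Theorem \ref{main} follows by monotonicity in $\varepsilon$.

For Theorem \ref{drop}, take $K=1$ and $\psi\equiv\alpha$; the number $\kappa$ does not depend on $\alpha$. Let $Z$ be the Borel set of $\beta\in\R$ for which the lower limit is at most $b$. Cover $F$ by countably many compact sets $F_j$ of upper box dimension less than $d+2\kappa$.

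Suppose that $\dim_H(Z\cap F_j)>d-\kappa$ for some $j$. Frostman's lemma gives a probability measure on $Z\cap F_j$ with lower local dimension at least $d-\kappa$. Its upper local dimension is almost everywhere at most the upper box dimension of $F_j$. This contradicts (\ref{aboveb}).
\end{proof}

For later use, we record that the vectors of $a_{s,t}\tau_{\alpha,\beta}\Z^3$ and of its dual are, respectively,
\begin{equation}\label{vectors}
\big(e^{-s-t}n,\ e^s(n\alpha+m_1),\ e^t(n\beta+m_2)\big),\qquad
\big(e^{s+t}(n-m_1\alpha-m_2\beta),\ e^{-s}m_1,\ e^{-t}m_2\big),
\end{equation}
where $(n,m_1,m_2)\in\Z^3$.

\begin{proof}[Proof of Theorem \ref{equi}]
Suppose that $\alpha$ is not very well approximable. Apply Theorem \ref{finite} with $D=(0,1)^2$. By Proposition \ref{nondiv}, $\nu$-a.e. $\beta$ satisfies (i) and (ii) for all large $T$. By the Borel--Cantelli lemma, (iii) then fails for all large integers $T$, almost surely. Let $\varphi$ run over a countable dense subset of $C_c(X)$ and $\theta$ over the positive rationals. This gives convergence along integers $T$, and hence along all $T$.

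Now suppose that $\langle q\alpha\rangle<q^{-1-\theta}$ for infinitely many $q$. In (\ref{vectors}) take $m_1=q$, $m_2=0$ and $n$ nearest to $q\alpha$. The dual vector has norm at most $q^{-\theta/4}$ whenever
$$
1+\theta/4\leq s/\log q\leq1+\theta/2,\qquad 0\leq t/\log q\leq\theta/4.
$$
This region is a fixed proportion of $[0,T]^2$ for $T=(1+\theta/2)\log q$. So mass escapes along these $T$, for every $\beta$.
\end{proof}

\subsection{The case of equidistribution}

As in \cite{BFG22,Usu24}, we use a Siegel transform.

\begin{proof}[Proof of Proposition \ref{count}]
Choose a continuous $f_1:\R\to[0,1]$ with compact support in $(0,\varepsilon)$ and $\int f_1>b/2$. Choose a continuous $f_2\geq0$ with compact support in $(0,1/2)$ and $\int f_2(y)\,dy/y=1$. Put
$$
f(y_1,y_2,y_3)=f_1(y_1|y_2y_3|)f_2(|y_2|)f_2(|y_3|).
$$
Then $f\in C_c(\R^3)$, its support lies in $\{0<y_1\leq C\}$ for some $C\geq1$, and
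$$
\int_{\R^3}f=4\int f_1>2b,\qquad \int_{\R^2}f(a_{s,t}y)\,dsdt\leq1\quad(y\in\R^3).
$$
The function $\widehat f(x)=\sum_{y\in x}f(y)$ is continuous. Siegel's formula \cite{Sie45} gives $\int\widehat f\,dm_X=\int f$. So we can take $\varphi\in C_c(X)$ with $0\leq\varphi\leq\widehat f$ and $\int\varphi\,dm_X>2b$.

Each $(n,m_1,m_2)$ contributes at most $1$ to $\int_{T\Delta}\widehat f(a_{s,t}\tau_{\alpha,\beta}\Gamma)\,dsdt$. If it contributes at all, then $1\leq n\leq Ce^T$, both $|n\alpha+m_1|$ and $|n\beta+m_2|$ are less than $1/2$, and $n\langle n\alpha\rangle\langle n\beta\rangle<\varepsilon$. In particular $n$ determines $m_1$ and $m_2$. The inequality follows.
\end{proof}

\subsection{The case of deep excursions}

\begin{proof}[Proof of Proposition \ref{cusp}]
A dual vector of norm at most $e^{-H}$ defines a rank two sublattice of covolume $O(e^{-H})$. So, by Minkowski's theorem, the lattice itself always has a nonzero vector of norm at most $\rho=C_1e^{-H/2}$, where $C_1$ is absolute.

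Put $c=\min\{1,\varepsilon\}/C_1$. We may assume $\rho<1$, since otherwise the assertion is trivial. Then $n\neq0$ in (\ref{vectors}), and we may take $n>0$. For every integer $1\leq j<\min\{1,\varepsilon\}/\rho$ we have $jn\leq e^T$ and $jn\langle jn\alpha\rangle\langle jn\beta\rangle\leq(j\rho)^3<\varepsilon$.
\end{proof}

Proposition \ref{nondiv} is an extremality statement of the kind proved by Das, Fishman, Simmons and Urba\'nski \cite{DFSU18}. We include a short direct proof.

\begin{proof}[Proof of Proposition \ref{nondiv}]
The assumption on $\alpha$ gives $\max\{e^{-s}|n|,e^s|n\alpha+m|\}\geq e^{-o(s)}$ for all nonzero $(n,m)\in\Z^2$. By (\ref{vectors}), $\hgt(a_{s,0}\tau_{\alpha,\beta}\Gamma)=o(s)$ uniformly in $\beta$.

Fix $0<\theta<1$ and put $\eta=d\theta/8$. For a large integer $T$, let $Z_T$ be the set of $\beta$ which satisfy condition (i) of Theorem \ref{finite} and have $\hgt(a_{s,t}\tau_{\alpha,\beta}\Gamma)\geq\theta T$ for some $(s,t)\in[0,T]^2$ with $s\in\Z$. The height is $1$-Lipschitz in each of $s$ and $t$. It therefore suffices to show that $\sum_T\nu(Z_T)<\infty$.

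For $\beta\in Z_T$, fix such an $s$. Let $t_1$ be the least $t\geq0$ at which the height equals $\theta T$. Then $t_1\geq\theta T/2$. Take a vector in (\ref{vectors}) of norm $e^{-\theta T}$ at time $t_1$. Its contracting coordinate must have the largest modulus, since otherwise the height would have reached $\theta T$ earlier. According to the type of the vector, this gives
\begin{equation}\label{near}
\Big|\beta+\frac{m_2}{n}\Big|\leq e^{-s-2t_1}\qquad\text{or}\qquad\Big|\beta-\frac{n-m_1\alpha}{m_2}\Big|\leq e^{-s-2t_1}.
\end{equation}

Split $Z_T$ into $O(T^2)$ classes according to $s$, $\lfloor t_1\rfloor$ and the type. In one class put $t_0=\lfloor t_1\rfloor-\theta T/4$ and $r=s+2t_0$. Let $\beta,\beta'$ belong to this class, with $|\beta-\beta'|\leq e^{-r}$. Their lattices at time $(s,t_0)$ differ by a bounded element of $G$. So both integer triples give vectors of norm $O(e^{-3\theta T/4})$ for the parameter $\beta$ at that time. If the triples were independent, their cross product would have norm $O(e^{-3\theta T/2})$, contrary to the minimality of $t_1$. Hence they are proportional.

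By (\ref{near}), the class meets each interval of length $e^{-r}$ in a set of diameter at most $2e^{-r-\theta T/2}$. By (i), such a set has measure $O(e^{-dr-d\theta T/2+\eta T})$, and $O(e^{dr+\eta T})$ of these intervals cover the class. Thus $\nu(Z_T)=O(T^2e^{-d\theta T/4})$.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{sec3}

Let $\fa=\R^3/\R(1,1,1)$. For $v\in\fa$ put
$$
v_{ij}=v_i-v_j,\qquad a_v=e^{-(v_1+v_2+v_3)/3}\diag(e^{v_1},e^{v_2},e^{v_3}).
$$
We identify $(s,t)$ with $(-s-t,s,t)\in\fa$. Conjugation by $a_v$ multiplies the $(i,j)$ entry of a matrix by $e^{v_{ij}}$. By choosing reduced bases, we fix a Borel map $\sigma:X\to G$ with $\sigma(x)\Gamma=x$ and $\|\sigma(x)^{\pm1}\|=O(e^{\hgt(x)})$.

\subsection{Families and patterns}

We argue by contradiction, so we work with sequences of distributions.

\begin{dfn}
A {\it family} consists of numbers $L_k\to\infty$, probability spaces $\Omega_k$ and measurable maps $x_k:\Omega_k\to X$. The values of these maps are the {\it sample points}. We omit the index $k$. Asymptotic notation refers to $k\to\infty$ and is uniform over the samples.

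A {\it refinement} is obtained by passing to a subsequence and conditioning on subsets of probability $e^{-o(L)}$.

An {\it observable} is a sequence of measurable functions on $\Omega_k$ taking $e^{O(L)}$ values. It has {\it size} $c$ if it takes at most $e^{cL+o(L)}$ values, each with probability at most $e^{-cL+o(L)}$. Two observables are {\it equivalent} if each takes at most $e^{o(L)}$ values on every fibre of the other.
\end{dfn}

An observable of size $c$ has Shannon entropy $cL+o(L)$. It has size $c$ in every refinement, and every equivalent observable has size $c$.

\begin{lem}\label{regular}
{\rm(a)} Given countably many observables, there is a refinement in which all of them have sizes.

{\rm(b)} Let $\zeta$ have size $c$ and $(\zeta,\xi)$ have size $c+c'$. Then, outside a set of probability $1/10$, every fibre of $\zeta$ has probability at least $e^{-cL-o(L)}$ and carries at most $e^{c'L+o(L)}$ values of $\xi$.
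\end{lem}

\begin{proof}
(a) Suppose that $\xi$ takes at most $e^{CL}$ values. Discard those of probability less than $e^{-(C+1)L}$. Sort the others into $O(L)$ classes, according to the integer $j$ for which the probability lies in $(e^{-j-1},e^{-j}]$. Condition on the most probable class, and pass to a subsequence along which $j/L$ converges. Then $\xi$ has a size.

Treat the observables one after another. From the $m$-th refinement select a term so late that the total conditioning has probability at least $e^{-L/m}$ and the errors for the first $m$ observables are at most $L/m$. These terms form the required refinement.

(b) The fibres of probability less than $1/20$ of the average have total probability at most $1/20$. The expected number of values of $\xi$ on the fibre of a random sample is at most $e^{-cL+o(L)}e^{(c+c')L+o(L)}$. Apply Markov's inequality.
\end{proof}

A family is {\it tame} on an open convex set $D\subset\fa$ if $\hgt(a_{Lv}x)=o(L)$ for each $v\in D$. Assume this from now on. For $v\in D$ and $g\in G$, define $\gamma_v(g)\in\Gamma$ by
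$$
a_{Lv}\,g\,\gamma_v(g)=\sigma(a_{Lv}g\Gamma).
$$
We have $\gamma_v(g\gamma)=\gamma^{-1}\gamma_v(g)$ for $\gamma\in\Gamma$. So, for a nonempty finite $S\subset D$, the {\it pattern}
$$
\pi_S(g\Gamma)=\big(\gamma_v(g)^{-1}\gamma_{v'}(g)\big)_{v,v'\in S}
$$
is well defined. By tameness, it is an observable. Put
$$
p_{ij}(S)=\max_{v\in S}v_{ij},\qquad p(S)=(p_{ij}(S))_{i\neq j}\in\R^6.
$$
We say that $h\in G$ is {\it $S$-small} if $\|a_{Lv}ha_{Lv}^{-1}\|\leq e^{o(L)}$ for all $v\in S$. Equivalently,
$$
|h_{ij}|\leq e^{-Lp_{ij}(S)+o(L)}\quad\text{for all }i,j.
$$
Products and inverses of $S$-small elements are $S$-small.

\begin{lem}\label{pattern}
{\rm(a)} Let $g\Gamma$ and $g'\Gamma$ be sample points with the same pattern on $S$. Choose the representatives so that $\gamma_v(g)=\gamma_v(g')$ for one $v\in S$. Then $g'g^{-1}$ is $S$-small.

{\rm(b)} Let $r\geq0$ and $p_{ij}(S')\leq p_{ij}(S)+r$ for all $i\neq j$. For a given sample point $x$, the sample points $hx$ with $h$ $S$-small have at most $e^{9|S'|rL+o(L)}$ different patterns on $S'$.
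\end{lem}

\begin{proof}
The definition gives
\begin{equation}\label{identity}
a_{Lv}\,g'g^{-1}a_{Lv}^{-1}=\sigma(a_{Lv}g'\Gamma)\,\gamma_v(g')^{-1}\gamma_v(g)\,\sigma(a_{Lv}g\Gamma)^{-1}.
\end{equation}
The outer factors on the right, and their inverses, have norm $e^{o(L)}$. In (a), the middle factor is the identity for all $v\in S$. In (b), take $g'=hg$. For each $v\in S'$, the middle factor is then an integer matrix of norm at most $e^{rL+o(L)}$.
\end{proof}

Refine the family so that $\pi_S$ has a size $c(S)$ for every finite set $S\subset D$ of rational points. Lemma \ref{pattern} compares the patterns on nearby sets, so $\pi_S$ then has a size $c(S)$ for every finite $S\subset D$. The same lemma shows that $c(S)$ depends only on $p(S)$. Clearly $c(\{v\})=0$. Since conditioning does not increase Shannon entropy,
\begin{equation}\label{submod}
c(S'\cup\{v\})-c(S')\leq c(S\cup\{v\})-c(S)\qquad(\emptyset\neq S\subset S').
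\end{equation}

\subsection{Differentiation of the sizes}

\begin{prop}\label{diff}
For a.e. $v\in D$ there are numbers $\lambda_{ij}(v)\geq0$, $i\neq j$, such that every nonempty finite $S\subset\fa$ satisfies
$$
\lim_{r\downarrow0}\frac{c(v+rS)}{r}=\sum_{i\neq j}\lambda_{ij}(v)p_{ij}(S).
$$
\end{prop}

\begin{proof}
Let $\cP\subset\R^6$ be the open convex cone defined by $p_{ik}<p_{ij}+p_{jk}$ for distinct $i,j,k$. Every $p(S)$ lies in $\overline\cP$. For $p\in\cP$, the set
$$
P(p)=\{v\in\fa\mid v_{ij}\leq p_{ij}\ \text{for all }i\neq j\}
$$
is a hexagon. It has a side of positive length on each line $v_{ij}=p_{ij}$, which we call its $ij$-side.

For $p\in\overline\cP$ with $P(p)\subset D$, let $c(p)$ be the size of the pattern on the vertices of $P(p)$. There are at most six vertices. By Lemma \ref{pattern}, $c(p)$ is nondecreasing and Lipschitz in $p$.

Fix $i\neq j$, and let $e_{ij}$ be the corresponding coordinate vector of $\R^6$. Let $\partial c(p)$ be the upper right derivative of $c$ in the direction $e_{ij}$. It is a bounded nonnegative Borel function. We claim that
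\begin{equation}\label{mono}
\partial c(p')\leq\partial c(p)\qquad\text{if }p,p'\in\cP,\quad p\leq p',\quad p_{ij}=p'_{ij}.
\end{equation}
To see this, let $S$ be the vertex set of $P(p)$, and obtain $S'$ by adding the vertices of $P(p')$. Apply (\ref{submod}) to a point on the $ij$-side of $P(p+re_{ij})$, and let $r\downarrow0$.

Fix $q\in\cP$ such that $0$ is an interior point of the $ij$-side of $P(q)$. Then $q_{ij}=0$ and the other coordinates of $q$ are positive. Write $p(v)=p(\{v\})$, and for small $\rho>0$ put
$$
\lambda(v,\rho)=\partial c(p(v)+\rho q).
$$
By (\ref{mono}), this increases to a limit $\lambda_{ij}(v)$ as $\rho\downarrow0$. Suppose that $v'$ is an interior point of the $ij$-side of $P(p)$, and that the diameter of $P(p)$ is small in terms of $\rho$. Then (\ref{mono}) gives
\begin{equation}\label{squeeze}
\lambda(v',\rho)\leq\partial c(p)\leq\lambda_{ij}(v').
\end{equation}

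Let $v$ be a Lebesgue point of $\lambda_{ij}$ and of $\lambda(\cdot,1/m)$ for all large $m$, for every pair $(i,j)$. Let $p$ and $p+\ell e_{ij}$ lie in $\cP$, with $\ell>0$. Then
$$
\frac{c(p(v)+rp+r\ell e_{ij})-c(p(v)+rp)}{r}=\int_0^\ell\partial c\big(p(v)+r(p+ue_{ij})\big)\,du.
$$
The $ij$-sides of the hexagons on the right are parallel segments of length comparable to $r$, within distance $O(r)$ of $v$. Average (\ref{squeeze}) over each of them, with $\rho=1/m$. Letting $r\downarrow0$ and then $m\to\infty$, we see that the integral tends to $\ell\lambda_{ij}(v)$.

Any two points $p,p'\in\cP$ are joined in $\cP$ by finitely many segments parallel to the axes. Hence
$$
\frac{c(p(v)+rp')-c(p(v)+rp)}{r}\longrightarrow\sum_{i\neq j}\lambda_{ij}(v)(p'_{ij}-p_{ij}).
$$
Let $p\to0$ and $p'\to p(S)$, using the Lipschitz bound and $c(p(v))=0$.
\end{proof}

\subsection{The zero-one law}

The next definition describes what we see after zooming in at a point given by Proposition \ref{diff}.

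\begin{dfn}
A family is {\it linear with rates $\lambda_{ij}\geq0$} if it is tame on $\fa$ and every $\pi_S$ has size $\sum_{i\neq j}\lambda_{ij}p_{ij}(S)$.
\end{dfn}

Since one-point patterns have size zero, $\sum\lambda_{ij}v_{ij}=0$ for all $v\in\fa$. So the sizes in a linear family are translation invariant, and
\begin{equation}\label{balance}
\lambda_{ij}+\lambda_{ik}=\lambda_{ji}+\lambda_{ki}\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}

\begin{prop}\label{zeroone}
The rates of a linear family are all equal to $0$ or all equal to $1$.
\end{prop}

We deduce this from two lemmas about a linear family. In both, $\{i,j,k\}=\{1,2,3\}$.

\begin{lem}\label{closing}
If $\lambda_{ik}=\lambda_{jk}=0$, then $\lambda_{ij}=0$.
\end{lem}

\begin{lem}\label{growth}
All rates are at most $1$. If $\lambda_{jk}>0$ and $0<\lambda_{ij}+\lambda_{ik}<2$, then $\lambda_{ik}>\lambda_{ij}$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{zeroone}]
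Let $d_i$ be the common value of the two sides of (\ref{balance}). If some $d_k$ vanishes, Lemma \ref{closing} shows that all rates vanish. So assume that $d_1,d_2,d_3>0$.

Suppose that $\lambda_{ik}=0$. Then $\lambda_{jk}=d_k>0$ and $\lambda_{ij}=d_i\in(0,1]$, which contradicts Lemma \ref{growth}. Hence all six rates are positive. If $d_i<2$, the same lemma gives both $\lambda_{ik}>\lambda_{ij}$ and $\lambda_{ij}>\lambda_{ik}$. Therefore every $d_i$ equals $2$, and every rate equals $1$.
\end{proof}

The order of the coordinates plays no role in the two lemmas, so we prove them for $(i,j,k)=(1,2,3)$.

\begin{proof}[Proof of Lemma \ref{closing}]
Put $v=(1,0,0)$, $w=(1,1,0)$, $S=\{0,15w\}$ and $S'=v+S$. The patterns on $S$ and $S'$ have size zero. After a refinement, both are constant. The pattern on $\{0,v\}$ has size $\lambda_{12}$. We show that it takes only $O(L^2)$ values.

Fix a sample point $x_*$, and put $g_*=\sigma(x_*)$ and $y=g_*^{-1}e_3$, where $e_3={}^t(0,0,1)$. For a sample point $x$, put
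$$
g=\sigma(x),\qquad\gamma=\gamma_v(g)\gamma_v(g_*)^{-1}.
$$
Since $\gamma_0(g)=I$, the element $\gamma$ determines $\pi_{\{0,v\}}(x)$. By Lemma \ref{pattern}(a), $h=gg_*^{-1}$ is $S$-small and $h'=g\gamma g_*^{-1}$ is $S'$-small.

Thus $\|h^{-1}\|\leq e^{o(L)}$ and $\|h'\|\leq e^{L+o(L)}$. In both $h^{-1}$ and $h'$, the $(1,3)$ and $(2,3)$ entries have modulus at most $e^{-15L+o(L)}$, and the $(3,3)$ entry has modulus at most $e^{o(L)}$. From $g_*\gamma g_*^{-1}=h^{-1}h'$ we obtain a real number $\omega=\omega(\gamma)$ with
\begin{equation}\label{eigen}
\|\gamma\|\leq e^{L+o(L)},\qquad\|\gamma y-\omega y\|\leq e^{-15L+o(L)},\qquad|\omega|\leq e^{o(L)}.
\end{equation}

Next, every nonzero integer row vector $\xi$ with $\|\xi\|\leq e^{2L+o(L)}$ satisfies
\begin{equation}\label{dioph}
|\xi y|\geq e^{-6L-o(L)}.
\end{equation}
Indeed, $\xi g_*^{-1}a_{9Lw}^{-1}$ is a nonzero vector in the dual of $a_{9Lw}x_*$. Its first two entries have modulus at most $e^{-L+o(L)}$, and its third entry is $e^{6L}\xi y$. So (\ref{dioph}) follows from tameness.

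If $\gamma$ and $\gamma'$ satisfy (\ref{eigen}), then $\|(\gamma\gamma'-\gamma'\gamma)y\|\leq e^{-14L+o(L)}$. Applying (\ref{dioph}) to the rows, we see that $\gamma$ and $\gamma'$ commute.

Suppose that the characteristic polynomial of $\gamma$ is reducible over $\Q$. Then it has a root $\pm1$. So there is a nonzero integer row $\xi$ with $\xi\gamma=\pm\xi$ and $\|\xi\|\leq e^{2L+o(L)}$. By (\ref{eigen}), $|\omega\mp1||\xi y|\leq e^{-13L+o(L)}$, and hence $|\omega\mp1|\leq e^{-7L+o(L)}$. This gives $\|(\gamma\mp I)y\|\leq e^{-7L+o(L)}$. By (\ref{dioph}), $\gamma=\pm I$, and therefore $\gamma=I$.

So either all our elements $\gamma$ are trivial, or they all lie in the centralizer of one element with irreducible characteristic polynomial. In the second case they are units of a single cubic field, and the logarithms of the moduli of their conjugates are $O(L)$.

In any cubic field, the number of units for which these logarithms lie in $[-1,1]$ is bounded by an absolute constant, because their characteristic polynomials belong to a fixed finite list. The logarithmic embedding of the unit group takes values in a space of dimension at most two. Hence there are $O(L^2)$ elements $\gamma$.
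\end{proof}

For the second lemma we need the following theorem. Write $\cov_\delta(E)$ for the least number of balls of radius $\delta$ that cover $E$.

\begin{thm}[{\cite{Bou10}; \cite[Theorem 1]{He20}}]\label{bourgain}
For $0<\chi<2$ and $\kappa>0$ there is $\varepsilon_0>0$ such that the following holds for small $\delta>0$. Let $E$ be a subset of the unit disc with $\cov_\delta(E)\geq\delta^{-\chi+\varepsilon_0}$. Let $\mu$ be a probability measure on the space of lines through the origin of $\R^2$. Assume that
$$
\cov_\delta(E\cap B)\leq\delta^{-\varepsilon_0}\rho^\kappa\cov_\delta(E),\qquad\mu(B')\leq\delta^{-\varepsilon_0}\rho^\kappa
$$
for all balls $B$ and $B'$ of radius $\rho\geq\delta$ in the respective spaces. Then there is a set of lines of $\mu$-measure at least $1-\delta^{\varepsilon_0}$ such that the orthogonal projection ${\rm pr}$ onto any of them satisfies
$$
\cov_\delta({\rm pr}\,E')\geq\delta^{-\chi/2-\varepsilon_0}
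$$
for every $E'\subset E$ with $\cov_\delta(E')\geq\delta^{\varepsilon_0}\cov_\delta(E)$.
\end{thm}

\begin{proof}[Proof of Lemma \ref{growth}]
Let $S_0=\{0,(0,1,1),(0,0,1)\}$. For this set, $p_{12}=p_{23}=p_{13}=0$ and $p_{21}=p_{32}=p_{31}=1$. Choose a sample point $x_*$ in each fibre of $\pi_{S_0}$. For $x$ in that fibre put $h=\sigma(x)\sigma(x_*)^{-1}$.

By Lemma \ref{pattern}(a), $\|h\|\leq e^{o(L)}$, and the entries of $h$ below the diagonal have modulus at most $e^{-L+o(L)}$. Since $\det h=1$, its leading principal minors have modulus between $e^{-o(L)}$ and $e^{o(L)}$. Gaussian elimination gives
$$
h=h^-n,\qquad n=\begin{pmatrix}1&u&z\\0&1&y\\0&0&1\end{pmatrix},\qquad|u|,|y|,|z|\leq e^{o(L)},
$$
with $h^-$ lower triangular. The element $h^-=hn^{-1}$ is $S_0$-small. Being lower triangular, it is $S$-small for every $S\supset S_0$ with the same $p_{21},p_{32},p_{31}$.

Put $w=z-uy$. For two samples in one fibre, the entries of $n'n^{-1}$ in the positions $(1,2)$, $(2,3)$ and $(1,3)$ are
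$$
u'-u,\qquad y'-y,\qquad (z'-z)-(u'-u)y=(w'-w)+u'(y'-y).
$$
Let $\delta=e^{-L}$, and let $[\,\cdot\,]_r$ denote the cell containing a point in the grid of side $\delta^r$. In each row of the table below, $S$ is obtained from $S_0$ by adding the indicated points, and $0\leq r\leq1$. The preceding formulas and Lemma \ref{pattern} show that $\pi_S$ is equivalent to $(\pi_{S_0},\xi)$. We write $\chi=\lambda_{12}+\lambda_{13}$.
$$
\begin{array}{c|c|c|c}
\text{added points}&(p_{12},p_{23},p_{13})&\xi&c(S)-c(S_0)\\\hline
(r,0,0)&(r,0,r)&[u,z]_r&r\chi\\
(0,r,0)&(0,r,0)&[y]_r&r\lambda_{23}\\
(1,1,0)&(0,1,1)&[y,w]_1&\lambda_{23}+\lambda_{13}\\
(1,0,0),\ (1,1,0)&(1,1,1)&[u,y,z]_1&\chi+\lambda_{23}
\end{array}
$$

Apply Lemma \ref{regular}(b) to the four rows with $r=1$, and condition on a fibre of $\pi_{S_0}$ which is good for all four. On this fibre, these four observables $\xi$ have the sizes in the last column. Since $[y]_1$ takes at most $\delta^{-1-o(1)}$ values, we get $\lambda_{23}\leq1$. By symmetry all rates are at most $1$.

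The first two rows also give
\begin{equation}\label{frostman}
\mathbb P\big((u,z)\in B\big)\leq\delta^{-o(1)}\rho^{\chi},\qquad\mathbb P(y\in B')\leq\delta^{-o(1)}\rho^{\lambda_{23}}
\end{equation}
for all balls $B,B'$ of radius $\rho\geq\delta$. Uniformity in $\rho$ follows by using finer and finer finite sets of values of $r$.

Discard the cells $[u,z]_1$ whose probability is less than half the average. We keep probability at least $1/2$, so the sizes and (\ref{frostman}) are unaffected. Let $E$ be the set of remaining values of $(u,z)$. Each remaining cell has probability $\delta^{\chi+o(1)}$. Hence
$$
\cov_\delta(E)=\delta^{-\chi+o(1)},\qquad\cov_\delta(E\cap B)\leq\delta^{-o(1)}\rho^\chi\cov_\delta(E).
$$

Now apply Lemma \ref{regular}(b) to $[y]_1$ and $[y,w]_1$. With probability at least $9/10$, the cell $J=[y]_1$ has probability at least $\delta^{\lambda_{23}+o(1)}$ and carries at most $\delta^{-\lambda_{13}-o(1)}$ values of $[w]_1$. For such $J$, let $E_J\subset E$ be the set of values of $(u,z)$ on $\{y\in J\}$. The last row of the table gives $\cov_\delta(E_J)\geq\delta^{-\chi+o(1)}$. On the other hand, for every $y_0\in J$,
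\begin{equation}\label{smallproj}
\cov_\delta\{z-uy_0\mid(u,z)\in E_J\}\leq\delta^{-\lambda_{13}-o(1)}.
\end{equation}

Assume that $0<\chi<2$ and $\lambda_{23}>0$. Let $\mu$ be the distribution of the line spanned by $(-y,1)$. Since $|y|\leq\delta^{-o(1)}$, it inherits the bound (\ref{frostman}). Contract $E$ and the scale $\delta$ by a common factor $\delta^{o(1)}$, so that $E$ lies in the unit disc. Theorem \ref{bourgain} applies with $\kappa=\min\{\chi,\lambda_{23}\}$. Comparing its conclusion with (\ref{smallproj}), we obtain $\lambda_{13}\geq\chi/2+\varepsilon_0$. Hence $\lambda_{13}>\lambda_{12}$.
\end{proof}

\subsection{Full rates and equidistribution}

For a bounded function $f$ on $X$, write
$$
A_Lf(x)=\int_{[0,1]^2}f(a_{Ls,Lt}x)\,dsdt.
$$
We need a large deviation bound for the Haar measure. The cancellation along root groups in its proof is familiar from pointwise equidistribution arguments such as that of Chaika and Eskin \cite{CE15}.

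\begin{lem}\label{LD}
For $\varphi\in C_c(X)$ and $\theta>0$ there is $c>0$ such that, for large $L$,
$$
m_X\Big\{x\ \Big|\ \Big|A_L\varphi(x)-\int\varphi\,dm_X\Big|>\theta\Big\}\leq e^{-cL}.
$$
\end{lem}

\begin{proof}
Let $\mathcal U$ be the Banach space of bounded real functions $f$ on $X$ such that $\sup|f\circ g-f|\to0$ as $g\to I$. Let $\mathcal L$ be the subspace on which this supremum is $O(\|g-I\|)$. It is $G$-invariant, and convolution shows that it is dense.

We claim that $\varphi-\int\varphi\,dm_X$ lies in the closed span of the functions $F\circ g-F$, with $F\in\mathcal L$ and $g\in G$. By the Hahn--Banach theorem, it suffices to show that every $G$-invariant bounded functional $\Lambda$ on $\mathcal U$ is a multiple of $m_X$.

For $\phi\in L^1(G)$ and $f\in L^\infty(X)$, the function $\phi*f(x)=\int\phi(h)f(hx)\,dh$ lies in $\mathcal U$. The bounded functional $\phi\mapsto\Lambda(\phi*f)$ is invariant under right translations. So it equals $\widetilde\Lambda(f)\int\phi$ for a number $\widetilde\Lambda(f)$. Translating $\phi$ on the left shows that $\widetilde\Lambda$ is a $G$-invariant bounded functional on $L^\infty(X)$. An approximate identity shows that it extends $\Lambda$. Its positive and negative parts are also invariant. By \cite{Bek98}, $m_X$ is the only invariant mean on $L^\infty(X)$. The claim follows.

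The root groups $u(r)=I+rE_{ij}$, where $E_{ij}$ is a matrix unit and $i\neq j$, generate $G$. It therefore suffices to bound $m_X\{|A_Lf|>\theta\}$ for $f=F\circ u(r_0)-F$ with $F\in\mathcal L$.

Let $m$ be a large integer, and choose $v\in\fa$ with $e^{v_{ij}}=m^2$. For $x\in X$ and $r\in[0,1)$ put
$$
Y_n(r)=f(a_{nv}u(r)x)=f(u(m^{2n}r)a_{nv}x).
$$
Let $\mathcal F_n$ be the partition of $[0,1)$ into intervals of length $m^{1-2n}$. The form of $f$ gives $\mathbb E(Y_n|\mathcal F_n)=O(1/m)$. Its Lipschitz property gives $Y_n-\mathbb E(Y_n|\mathcal F_{n+1})=O(1/m)$. So $Y_n$ differs by $O(1/m)$ from a bounded martingale difference.

Apply Hoeffding's lemma and integrate over $x$. For $f_N=\sum_{n=1}^Nf\circ a_{nv}$ we obtain
$$
\int e^{\pm f_N/m}\,dm_X\leq e^{CN/m^2},
$$
where $C$ does not depend on $m$ or $N$. By Jensen's inequality, the same bound holds with $A_Lf_N$ in place of $f_N$.

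Fix $m\geq4C/\theta$. Take $N=\lfloor c_1L\rfloor$, with $c_1>0$ so small that $|A_Lf-N^{-1}A_Lf_N|\leq\theta/2$ everywhere. Markov's inequality gives $m_X\{|A_Lf|>\theta\}\leq2e^{-N\theta/(4m)}$.
\end{proof}

\begin{prop}\label{full}
Consider a linear family with all rates equal to $1$. Let $\varphi\in C_c(X)$, and suppose that $A_L\varphi(x)$ converges to a number $\Phi_0$, uniformly over the sample points. Then $\Phi_0=\int\varphi\,dm_X$.
\end{prop}

\begin{proof}
Let $S$ be the vertex set of $[0,1]^2$. Then $p_{ij}(S)\geq0$, and $\pi_S$ has size $c=\sum p_{ij}(S)$. Put
$$
B=\big\{h\in G\ \big|\ |(h-I)_{ij}|\leq\rho e^{-Lp_{ij}(S)}\ \text{for all }i,j\big\}.
$$
By tameness, we can choose $\rho=e^{-o(L)}$ tending to zero such that $h\mapsto hx$ is injective on $B$ for every sample point $x$. Then $m_X(Bx)\gg\rho^8e^{-cL}$.

Choose one sample point for each value of $\pi_S$. There are at least $e^{cL-o(L)}$ of them. By Lemma \ref{pattern}(b), each point of $X$ lies in at most $e^{o(L)}$ of the corresponding sets $Bx$. So the union of these sets has measure at least $e^{-o(L)}$.

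For $h\in B$ and $v\in[0,1]^2$ we have $\|a_{Lv}ha_{Lv}^{-1}-I\|\leq\rho$. Hence $A_L\varphi=\Phi_0+o(1)$ on the union. The assertion follows from Lemma \ref{LD}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that the theorem fails. Then there are counterexamples with $\eta_k\to0$ and $T_k\to\infty$. Put $L=T_k$. Let $\Omega_k$ be the set of $\beta$ satisfying (i)--(iii), with the normalized restriction of $\nu_k$. It has $\nu_k$-measure at least $e^{-o(L)}$.

By (ii), the points $x_\beta$ form a family which is tame on $D$. For $0\leq r<3$, let $[\beta]_r$ be the cell containing $\beta$ in the grid of side $e^{-rL}$. By (i), this observable has size $dr$.

Refine the family so that all patterns have sizes. We may also arrange that, for every rational rectangle $R\subset D$, the integral $\int_R\varphi(a_{Lv}x_\beta)\,dv$ converges to a constant, uniformly in $\beta$. For one rectangle, split the bounded range of this integral into $\lceil L\rceil$ equal intervals, keep the most probable one, and pass to a subsequence. Then use the diagonal argument of Lemma \ref{regular}.

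It follows that the functions $v\mapsto\varphi(a_{Lv}x_\beta)$ converge weak* to one function $\Phi\in L^\infty(D)$, along every choice of samples. By (iii),
\begin{equation}\label{deviation}
\Big|\frac1{{\rm area}(D)}\int_D\Phi-\int\varphi\,dm_X\Big|\geq\theta.
\end{equation}

We next bound the sizes from below. Write $x_0=g_0\Gamma$ and $g_\beta=\tau_{\psi(\beta),\beta}g_0$. Along a subsequence, $\psi$ is always constant or always bi-Lipschitz. Put $\ell(v)=v_{31}$ in the first case and $\ell(v)=\max\{v_{21},v_{31}\}$ in the second. For $v\in D$ we have $0<\ell(v)<3$ and
$$
\|a_{Lv}g_{\beta'}g_\beta^{-1}a_{Lv}^{-1}\|\asymp_K\max\{1,e^{L\ell(v)}|\beta'-\beta|\}.
$$
By (\ref{identity}), the observable $\gamma_v(g_\beta)$ is equivalent to $[\beta]_{\ell(v)}$. So it has size $d\ell(v)$.

Let $w=(0,1,1)$, so that $\ell(v+rw)=\ell(v)+r$. The element $\gamma_{v+rw}(g_\beta)$ is determined by $\gamma_v(g_\beta)$ and the pattern on $\{v,v+rw\}$. Therefore
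\begin{equation}\label{positive}
c(\{v,v+rw\})\geq dr\qquad(r>0,\ v\in D,\ v+rw\in D).
\end{equation}

Now let $v$ be a Lebesgue point of $\Phi$ at which Proposition \ref{diff} holds. By (\ref{positive}),
$$
\lambda_{21}(v)+\lambda_{31}(v)\geq d>0.
$$
For each large $m$, put $L'=L/m$ and select an index $k$ so large that $L'\geq m$ and the following hold.
\begin{itemize}
\item The heights in (ii) are at most $L'/m$.
\item The errors in the size of $\pi_{v+S/m}$ are at most $L'/m$, whenever $S$ is one of the first $m$ finite sets of rational points in a fixed enumeration and $v+S/m\subset D$.
\item For every sample, the mean of $v'\mapsto\varphi(a_{Lv'}x_\beta)$ over $v+[0,1/m]^2$ is within $1/m$ of the mean of $\Phi$ over the same square.
\end{itemize}

The points $x'=a_{Lv}x_\beta$, with the scales $L'$, form a new family indexed by $m$. Its pattern on $S$ is the old pattern on $v+S/m$. By Proposition \ref{diff} and Lemma \ref{pattern}, it is linear with rates $\lambda_{ij}(v)$. Moreover, $A_{L'}\varphi(x')\to\Phi(v)$ uniformly.

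The rates are not all zero, so by Proposition \ref{zeroone} they all equal $1$. Proposition \ref{full} gives $\Phi(v)=\int\varphi\,dm_X$. This holds for a.e. $v\in D$, which contradicts (\ref{deviation}).
\end{proof}

\end{document}
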